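# A short proof of the classification of 1-supertransitive subfactors of index at most $6\frac15$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Morrison and Penneys classified the 1-supertransitive subfactor planar algebras without intermediate subfactors whose index lies in $[3+\sqrt5,\,6\frac15]$. We give a short proof of their theorem, including existence and uniqueness of the three examples. It uses no computer, no enumeration of principal graphs, and no earlier classification of subfactors beyond Jones' index theorem.

## 1. Introduction

A subfactor planar algebra $\mathcal P$ is *1-supertransitive* if $\dim\mathcal P_{1,\pm}=1$ and $\dim\mathcal P_{2,\pm}>2$.

Let $\Gamma$ be a square with one leaf attached to each corner, rooted at a leaf. Its norm is $1+\sqrt2$. Let $\mathcal S$ be the graph pair $(\Gamma,\Gamma)$ in which the vertices at depth 2 are self-dual. Let $\mathcal S'$ be the pair in which the two vertices at depth 2 of each graph are dual to each other. The remaining dual data are forced, up to the reflection of $\Gamma$.

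**Theorem.**

(a) *Let $\mathcal P$ be a 1-supertransitive subfactor planar algebra of index $\delta^2$, where $\frac{81}{16}<\delta^2\le 6.21$. Either $\mathcal P$ has a nontrivial biprojection and $\delta^2\in\{3+\sqrt5,\,6\}$, or its principal graphs are $\mathcal S$ or $\mathcal S'$.*

(b) *Exactly one subfactor planar algebra has principal graphs $\mathcal S$. Exactly two have principal graphs $\mathcal S'$, and they are complex conjugates.*

(c) *All three are symmetrically self-dual, and thus give unshaded planar algebras.*

**Previous work.** For $3+\sqrt5\le\delta^2\le6\frac15$ this is the main theorem of [LMP]. The ranges $(4,5)$ and $(5,3+\sqrt5)$ were treated in [MS] and [MP].

The proof in [LMP] runs several computer enumerations of graph pairs, the first of which has 300 cases at depth 3. It also uses:

- Liu's virtual normalizer theorem [L1];
- principal graph stability;
- the classification of singly generated planar algebras with $\dim\mathcal P_3\le14$ [BJ, BJL];
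- the classifications of composites of two $A_4$ subfactors and of six-dimensional Kac algebras.

The braid relations of the examples are checked there by computer, or taken from Liu's classification and construction of Yang–Baxter relation planar algebras [L2]. I know of no other proof of the full theorem.

**What is new.** The contribution is the proof; the slightly larger interval is a by-product. There are two simplifications.

1. One lemma about bimodules of dimension less than 2 replaces the enumeration. It reduces (a) to a few fusion rules and one cubic identity.
2. The Yang–Baxter relation becomes a statement about two involutions on spaces of dimension at most 3, where it is decided by three traces. This gives both uniqueness and existence. The three planar algebras are distinguished by a fourth root of unity $\zeta\in\{1,i,-i\}$.

Several ideas are borrowed. Fusion graphs of small bimodules at depth 2 were used in [MS, §5] and [MP, §2]. The plan of finding a 2-box in the graph planar algebra and evaluating diagrams by triangle moves is that of [LMP], and the 2-box in §6 solves the equations of their appendix. The square argument in §5 is familiar from trivalent categories [MPS].

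## 2. Standard facts

The index bounds are used through the inequalities
$$\tfrac94<\delta<\tfrac52,\qquad \delta(\delta^2-3)<8. \tag{1}$$
The second holds because $6.21\cdot 3.21^2<64$.

**Bimodules.** By [Po, J2], $\mathcal P$ is the planar algebra of the simple bimodule $X={}_NL^2(M)_M$ of a subfactor $N\subset M$. Thus $\mathcal P_{2,+}=\operatorname{End}(X\bar X)$, $\mathcal P_{3,+}=\operatorname{End}(X\bar XX)$, and so on. The dual planar algebra is that of $\bar X$. Tensoring $X$ with an invertible bimodule does not change its planar algebra.

We write tensor products by juxtaposition, direct sums by $+$, and isomorphism by $=$. We put $\langle U,V\rangle=\dim\operatorname{Hom}(U,V)$ and use Frobenius reciprocity freely.

The dimension $d$ is additive and multiplicative, and $d(X)=\delta$. A nonzero $W$ has $d(W)\ge1$, with equality exactly when it is invertible. If $d(W)<2$, then $W$ is simple and $d(W)=2\cos(\pi/n)$ for some $n\ge3$ [J1]. In particular, $d(W)<\sqrt2$ implies that $W$ is invertible.

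**Biprojections.** Biprojections correspond to intermediate subfactors [Bi]. Call $X$ *maximal* if $\mathcal P$ has no nontrivial biprojection. Then $\bar X$ is maximal too. We use two standard sources of biprojections.

**(B1)** If $X=YZ$ with $d(Y),d(Z)>1$, the projection onto $Y\bar Y\subset YZ\bar Z\bar Y$ is a nontrivial biprojection.

**(B2)** Let $K\subset X\bar X=L^2(M)$ be a self-conjugate sum of isotypic components that contains $1$. Suppose $K^2$ has no summand in common with the complement of $K$. Then $K\cap M$ is a $*$-subalgebra, so the projection onto $K$ is a biprojection.

In particular, suppose $X$ is maximal and $X\bar X=1+P+Q$ with distinct self-conjugate simple summands. Then (B2) gives
$$Q\subset P^2\quad\text{and}\quad P\subset Q^2. \tag{2}$$

If $X$ is not maximal, $\delta^2$ is a product of two Jones indices greater than 1. Since $\big(\frac{3+\sqrt5}2\big)^2>\frac{25}4$, one factor is 2. The other lies in $(2.5,3.2)$, so it is $\frac{3+\sqrt5}2$ or 3. This gives the first alternative in (a), and shows that maximality is automatic at index $3+2\sqrt2$.

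**Rotation.** Let $e$ be the Jones projection in $\mathcal P_{2,\pm}$, and let $\operatorname{Tr}$ be the unnormalized trace. Let $u=\cup\otimes1$ and $v=1\otimes\cup$ be the two Temperley–Lieb maps $X\to X\bar XX$. We fix the direction of the one-click rotation $\mathcal F$ by
$$(x\otimes1)\,v=(1\otimes\mathcal F(x))\,u. \tag{3}$$
The map $\mathcal F$ is unitary, and
$$\mathcal F^4=\mathrm{id},\qquad \mathcal F(x)^*=\mathcal F^{-1}(x^*),\qquad \mathcal F(1)=\delta e,\qquad \mathcal F(e)=\delta^{-1}1.$$
Also, $\mathcal F^2$ takes a projection onto a summand to a projection onto its conjugate.

## 3. The fusion rules

Call $X$ *special* if $X=\rho E$, where $E$ is invertible and, for some invertible $g$,
$$g^2=1,\qquad g\rho=\rho g,\qquad \bar\rho\in\{\rho,g\rho\},\qquad \rho\bar\rho=1+\rho+g\rho. \tag{$\star$}$$
For now we allow $g=1$. If $X$ is special, then $\delta=1+\sqrt2$, and $\bar X=(\bar E\bar\rho E)\bar E$ is special too.

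**Proposition 1.** *If $X$ is maximal, 1-supertransitive and satisfies (1), then $X$ is special.*

We need two lemmas. Both assume (1).

**Lemma 2.** *Suppose $X$ is maximal and not special. If $0<d(W)<2$, then $WX$ and $W\bar X$ are simple whenever they are defined.*

*Proof.* By symmetry it suffices to treat $WX$. Suppose it is not simple, and write $d(W)=2\cos(\pi/n)$.

Form the bipartite fusion graph of left multiplication by $W$. It has $\langle WU,V\rangle$ edges between a simple $U$ on one side and a simple $V$ on the other. The function $d$ is a positive eigenvector with eigenvalue $d(W)<2$. So the component of $X$ is an $ADE$ Dynkin diagram [GHJ, §1.4], and in particular a finite tree with at most one branch point.

Since $X$ is not a leaf, there is a path $V_0,V_1,\dots,V_k=X$ with $k\ge1$, in which $V_0$ is a leaf and $V_1,\dots,V_{k-1}$ have valence 2.

Let $W_j\in\{W,\bar W\}$ be the bimodule that acts on the side containing $V_j$, continued alternately for all $j$. Let $T_j\subset W_{j-1}\cdots W_0$ be the Jones–Wenzl summand. Then $T_0=1$, $T_{-1}=T_{n-1}=0$, and
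$$W_jT_j=T_{j-1}+T_{j+1},\qquad d(T_j)=\frac{\sin((j+1)\pi/n)}{\sin(\pi/n)}\qquad(0\le j\le n-2).$$
The $V_j$ satisfy the same recursion along the path, so $V_j=T_jV_0$. In particular,
$$X=T_kV_0.$$
Since $WX=V_{k-1}+T_{k+1}V_0$ is not simple, we have $1\le k\le n-3$, and so $d(T_k)>1$. By (B1), $V_0$ is invertible. Therefore
$$\delta=\frac{\sin(m\pi/n)}{\sin(\pi/n)},\qquad m=\min(k+1,\,n-k-1).$$

For $m\le2$ this is less than 2. For $m\ge4$ we have $n\ge8$, and it is at least $4\cos\frac\pi8\cos\frac\pi4>\frac52$. For $m=3$ it is $1+2\cos(2\pi/n)$, which equals $2.246\ldots$ at $n=7$ and $2.532\ldots$ at $n=9$. So (1) forces $n=8$ and $k\in\{2,4\}$.

The Temperley–Lieb fusion rules for $n=8$ give
$$T_2^2=1+T_2+T_4,\qquad T_4=T_6T_2=T_2T_6,\qquad T_6^2=1.$$
Hence $X$ is special, with $\rho=T_2$ and $g=T_6$. This is a contradiction. ∎

The next lemma is the analogue of counting triangles in a strongly regular graph.

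**Lemma 3.** *Suppose $X\bar X=1+P+Q$ and $\bar XX=1+P'+Q'$ are sums of distinct simples, with $d(P)=d(P')=p$ and $d(Q)=d(Q')=q$. If $1\not\subset P^3$, then $P$ is self-conjugate and*
$$2p=(\delta+1)\big(\sqrt{4\delta+9}-3\big).$$

*Proof.* Denote the projections onto these summands by the same letters. The elements $D=qP-pQ$ and $D'=qP'-pQ'$ have the same norm, and they span the orthogonal complements of $\{1,e\}$. So $\delta\mathcal F(D)=\eta D'$ with $|\eta|=\delta$.

We have $\mathcal F(D)^*=\mathcal F(\mathcal F^2D)$. Hence $\eta=\pm\delta$ if $\bar P=P$, and $\eta=\pm i\delta$ if $\bar P=Q$. From $(p+q)P=D+p(1-e)$ and $p+q=\delta^2-1$ we get
$$\delta\mathcal F(P)=pe+xP'+yQ',\qquad x=\frac{\eta q-p}{p+q},\quad y=-\frac{p(\eta+1)}{p+q}.$$

The closed diagram $\operatorname{Tr}(\mathcal F(P)^3)$ is $P\otimes P\otimes P$ placed between a Temperley–Lieb map $1\to(X\bar X)^3$ and its adjoint. It vanishes because $1\not\subset P^3$. Thus
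$$p^3+px^3+qy^3=0.$$

If $\bar P=Q$, then $p=q$ and $\{x,y\}=\{(-1\pm i\delta)/2\}$. The left side is then $p^3+p(3\delta^2-1)/4>0$, which is impossible.

So $\bar P=P$ and $p+q=\eta^2-1$. Then $p=y(1-\eta)$, $x=y+\eta$ and $qy=-p(y+\eta+1)$. Substituting gives
$$0=y^2(1-\eta)^2+(y+\eta)^3-y^2(y+\eta+1)=\eta^2\,(y^2+3y+\eta).$$
Since $y$ is real, $\eta\le\frac94$, and so $\eta=-\delta$. Therefore $y=p/(\delta+1)$ is the positive root of $y^2+3y=\delta$. ∎

*Proof of Proposition 1.* Suppose $X$ is not special. Everything we prove about $X$ also applies to $\bar X$.

**Step 1. $X\bar X=1+P+Q$, with $P,Q$ simple of dimensions $2\le p\le q\le\delta^2-3$.**

Suppose $1\ne Y\subset X\bar X$ is simple with $d(Y)<2$. Then $YX$ contains $X$ and is simple by Lemma 2. So $YX=X$, and $Y$ is invertible.

The invertibles fixing $X$ form a finite group, and each occurs once in $X\bar X$. By (B2), a subgroup of prime order gives a biprojection of prime trace. It is nontrivial because $5<\delta^2<7$, which contradicts maximality.

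So every nontrivial simple summand has dimension at least 2. Counted with multiplicity, there are at most two of them since $\delta^2<7$, and at least two by 1-supertransitivity.

**Step 2. A nonzero summand $W\subset X\bar XX$ with $d(W)<2$ is invertible.**

By Lemma 2, $W\bar X$ is simple, and by reciprocity it is contained in $X\bar X$. Hence $d(W)\le\delta-3/\delta<1.3<\sqrt2$.

**Step 3. $X\bar XX$ has no invertible summand.**

Suppose $E$ is one, and put $\rho=X\bar E$. Steps 1 and 2 apply to $\rho$. Since $1\subset\rho\bar\rho\rho$, both $\rho\bar\rho$ and $\bar\rho\rho$ contain $\bar\rho$, and hence also $\rho$. Write $\rho\bar\rho=1+\rho+\sigma$. We show that $(\star)$ holds, contrary to assumption.

*Case $\sigma=\rho$.* Take $g=1$.

*Case $\bar\rho=\rho\ne\sigma$.* By (2), $\rho\subset\sigma^2$. So $\sigma\rho=\rho+\sigma+g$ for a bimodule $g$ of dimension
$$d(g)=\delta^3-2\delta^2-\delta+1.$$
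On $[\frac94,\frac52]$ this increases from $\frac1{64}$ to $\frac{13}8$. By Step 2, $g$ is invertible, so $\sigma=g\rho$ by reciprocity.

Now $\sigma=\rho^2-\rho-1$ commutes with $\rho$, so $\sigma\rho$ is self-conjugate and $\bar g=g$. Conjugating $\sigma=g\rho$ gives $\sigma=\rho g$. Thus $(\star)$ holds.

*Case $\bar\rho\ne\rho$.* Here $\rho\bar\rho=\bar\rho\rho=1+\rho+\bar\rho$, so $\delta^2=1+2\delta$. We have $\rho\subset\rho^2$ by reciprocity and $\bar\rho\subset\rho^2$ by Lemma 3. Hence $\rho^2=g+\rho+\bar\rho$ with $d(g)=1$.

Reciprocity gives $\rho=g\bar\rho=\bar\rho g$. Then
$$\rho^2=\rho\bar\rho g=g+\rho g+\rho,$$
so $\rho g=\bar\rho$ and $\rho g^2=\rho$. Thus $g^2\subset\bar\rho\rho$, which forces $g^2=1$. Again $(\star)$ holds.

**Step 4. The contradiction.** By Steps 2 and 3,
$$\text{every nonzero summand of }X\bar XX\text{ has dimension at least }2. \tag{4}$$

If $P=Q$, then $PX=2X+W$ with $d(W)=\delta(\delta^2-5)/2\in(0,2)$, contradicting (4). So $P\ne Q$, and $PX=X+R$ with $X\not\subset R$. By (1),
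$$0<d(R)=(p-1)\delta\le\tfrac12\delta(\delta^2-3)<4,$$
so $R$ is simple by (4). Therefore
$$2=\langle PX,PX\rangle=1+\langle\bar PP,P\rangle+\langle\bar PP,Q\rangle.$$
If $\bar P=Q$, the last two terms would be equal, which is impossible. So $P$ and $Q$ are self-conjugate. By (2) the last term is nonzero. Hence $P\not\subset P^2$, that is, $1\not\subset P^3$.

Again by (2), $\langle PX,QX\rangle=\langle Q,P^2\rangle+\langle P,Q^2\rangle\ge2$. Since $X$ occurs once in $QX$, this gives $R\subset QX$. Hence
$$X\bar XX=3X+2R+S,\qquad d(S)=(q-p)\delta.$$

By (1) and (4), $2R+S$ has at most three simple summands, counted with multiplicity. So $R$ is its only repeated summand. The same argument for $\bar X$ must therefore produce $\bar R$. As $d(R)=(p-1)\delta$ determines $p$, the nontrivial summands of $\bar XX$ also have dimensions $p$ and $q$.

Lemma 3 now applies, and gives
$$d(S)=\delta(\delta^2-1-2p)=\frac{\delta(\delta+1)(\delta^2-5)}{\delta+2+\sqrt{4\delta+9}}.$$
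By (1), the numerator lies in $(0,11)$ and the denominator exceeds 8. So $0<d(S)<2$, contradicting (4). ∎

## 4. Two involutions

From now on $\delta=1+\sqrt2$, so that $1-2\delta^{-1}=\delta^{-2}$. This section applies both in a subfactor planar algebra and in a graph planar algebra of modulus $\delta$.

For $|\zeta|=1$, a *$\zeta$-pair* consists of self-adjoint 2-boxes $B,C$ of opposite shadings with
$$B^2=1-e,\qquad C^2=1-e,\qquad \mathcal F(B)=\zeta C.$$
Taking adjoints gives $\mathcal F(C)=\zeta B$. So $\mathcal F^2(B)=\zeta^2B$ and $\zeta^4=1$. Also $Be=Ce=0$, so by rotation every cap kills $B$ and $C$.

Put $a=B\otimes1$ and $b=1\otimes C$. By (3) we may define $w=av=\zeta\,bu$. Then
$$\begin{aligned}
au&=0,& av&=w,& aw&=v-\delta^{-1}u,\\
bu&=\bar\zeta w,& bv&=0,& bw&=\zeta(u-\delta^{-1}v).
\end{aligned}\tag{5}$$
The inner products are
$$u^*u=v^*v=\delta,\qquad u^*v=1,\qquad u^*w=v^*w=0,\qquad w^*w=\delta-\delta^{-1}.$$
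So $u,v,w$ are linearly independent. On their span, (5) gives
$$\operatorname{tr}a=\operatorname{tr}b=0,\qquad \operatorname{tr}(ab)=-(\zeta+\bar\zeta)/\delta, \tag{6}$$
where $\operatorname{tr}$ is the ordinary matrix trace.

Let $z$ be the projection onto the sum of the ranges of $u,v,w$. It is a linear combination of the nine diagrams $xy^*$ with $x,y\in\{u,v,w\}$, whose coefficients are the entries of the inverse Gram matrix. By (5), $z$ commutes with $a$ and $b$. It dominates $e\otimes1$ and $1\otimes e$, so $a$ and $b$ are self-adjoint involutions on the range of $1-z$.

The relation we need is
$$aba-bab=\kappa\,(a-b)\ \text{ on the range of }1-z,\qquad \kappa=1+\frac{\zeta+\bar\zeta-2}{\delta}. \tag{YB}$$

**Lemma 4.** *Self-adjoint involutions $a,b$ of a Hilbert space satisfy $aba-bab=\kappa(a-b)$ in each of the following cases:*

1. *$a=b$;*
2. *the dimension is 2, $\operatorname{tr}a=\operatorname{tr}b=0$ and $\operatorname{tr}(ab)=\kappa-1$;*
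3. *the dimension is 3, $\operatorname{tr}a=\operatorname{tr}b=\pm1$ and $\operatorname{tr}(ab)=\kappa$.*

*Proof.* Case 1 is trivial. Traceless $2\times2$ matrices satisfy $ab+ba=\operatorname{tr}(ab)1$. So in case 2 we have $aba=(\kappa-1)a-b$ and $bab=(\kappa-1)b-a$. In case 3, the two-dimensional eigenspaces of $a$ and $b$ share a line. Case 1 applies to that line, and case 2 applies to its orthogonal complement. ∎

**Lemma 5.** *If a $\zeta$-pair satisfies* (YB), *then every closed diagram in $B,C$ is a scalar multiple of the empty diagram. The scalar depends only on the diagram and on $\zeta$.*

*Proof.* Regard the boxes as 4-valent vertices. Moving the marked point of a box only multiplies the diagram by a power of $\zeta$, possibly exchanging the labels $B$ and $C$. A monogon gives zero. A bigon is removed by $B^2=1-e$ or $C^2=1-e$. A triangle is a multiple of $aba$ or $bab$, according to its shading.

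By (YB),
$$aba-bab=\kappa(a-b)+\big(aba-bab-\kappa(a-b)\big)z.$$
By (5), the last term is a combination of the nine diagrams $xy^*$, with coefficients depending only on $\zeta$. Each of these has at most two boxes. So a triangle can be flipped, as in the third Reidemeister move, modulo diagrams with fewer boxes.

We use Steinitz's lemma: *a connected 4-valent plane graph with at least one vertex can be changed, by flips of bounded triangular faces, into one with a bounded monogon or bigon face.* See [Gr, §13.1], or [dGS] for arbitrary surfaces.

Now take an innermost connected component of the diagram. If it is a circle, remove it and multiply by $\delta$. Otherwise apply Steinitz's lemma to it. The result follows by induction on the number of boxes. ∎

## 5. Principal graphs, uniqueness and self-duality

Let $\mathcal P$ be the planar algebra of a simple $\rho$ satisfying $(\star)$. For any $\zeta$-pair in $\mathcal P$, closing the right strand of $ab$ caps off $C$. Hence
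$$0=\operatorname{Tr}(ab)=\sum_{V\text{ simple}}d(V)\operatorname{tr}\big(ab\,\big|\operatorname{Hom}(V,\rho\bar\rho\rho)\big). \tag{7}$$

The next lemma is known [Iz, Os], but it follows quickly from (7).

**Lemma 6.** $g\rho\ne\rho$.

*Proof.* Otherwise $\bar\rho=\rho$ and $\rho^2=1+2\rho$. So $\mathcal P_{2,\pm}=\mathbb Ce\oplus M_2(\mathbb C)$ and $\rho^3=5\rho+1+1$.

The involution $\mathcal F^2$ acts orthogonally on the traceless self-adjoint part of $M_2(\mathbb C)$. Choose an orthogonal eigenbasis $B_1,B_2,B_3$ with $B_j^2=1-e$, such that $B_2$ and $B_3$ have the same eigenvalue. Write the eigenvalues as $\zeta_j^2$ with $\zeta_2=\zeta_3$, and put $C_j=\bar\zeta_j\mathcal F(B_j)$.

The $C_j$ are self-adjoint, traceless and orthogonal, with the same norms as the $B_j$. So both triples multiply like Pauli matrices up to sign, and $(B_j,C_j)$ is a $\zeta_j$-pair. Define $a_j,b_j,w_j$ as in §4.

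By reciprocity, $u,v,w_1,w_2,w_3$ is a basis of $\operatorname{Hom}(\rho,\rho^3)$. Each of $a_1$ and $b_1$ sends $(w_2,w_3)$ to $\pm(iw_3,-iw_2)$. So $a_1b_1$ has trace $\pm2$ on that plane. By (6) and (7),
$$0=-(\zeta_1+\bar\zeta_1)\pm2\delta+\tau,$$
where $\tau$ is the trace on the two-dimensional space $\operatorname{Hom}(1,\rho^3)$. Since $|\tau|\le2$, we get $\delta\le2$, which is false. ∎

**Proof of (a).** By Proposition 1 and Lemma 6, a maximal $X$ has the planar algebra of some $\rho$ satisfying $(\star)$, with $1,g,\rho,g\rho$ distinct.

Multiplication by $\rho$ sends $1$ to $\rho$ and $g$ to $g\rho$. It sends $\rho$ and $g\rho$ to $1+\rho+g\rho$ and $g+\rho+g\rho$, in some order. So the principal graph is $\Gamma$, and the same holds for $\bar\rho$. On both graphs the vertices at depth 2 are $\rho$ and $g\rho$. The pair is therefore $\mathcal S$ if $\bar\rho=\rho$, and $\mathcal S'$ if $\bar\rho=g\rho$. ∎

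Now let $\mathcal P$ be any subfactor planar algebra with graphs $\mathcal S$ or $\mathcal S'$. It has index $3+2\sqrt2$, so it is maximal and comes from such a $\rho$.

**The invariant $\zeta$.** Let $B$ and $C$ be the differences of the two minimal projections other than $e$ in $\mathcal P_{2,+}$ and $\mathcal P_{2,-}$. They span the orthogonal complements of $\{1,e\}$ and have equal norms. So they form a $\zeta$-pair for some $\zeta$. We have
$$\rho\bar\rho\rho=3\rho+2g\rho+1+g.$$

Each of $\rho^2$ and $g\rho^2$ contains $g\rho$ once, and each contains a different one of $1,g$. So $a$ and $b$ are traceless on the two-dimensional block of $\mathcal P_{3,+}$, and each takes opposite signs on the two one-dimensional blocks.

Choose the sign of $C$ so that $a=b$ on both one-dimensional blocks. This determines $(B,C)$ up to a common sign, so *$\zeta$ is an invariant of $\mathcal P$*. Complex conjugation replaces it by $\bar\zeta$. Since $\mathcal F^2(B)=\zeta^2B$, we have $\zeta=\pm1$ for $\mathcal S$ and $\zeta=\pm i$ for $\mathcal S'$.

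**Proposition 7.** *$\mathcal P$ is generated by $B$, and is determined up to isomorphism by $\zeta$. Moreover $\zeta\ne-1$.*

*Proof.* The planar subalgebra generated by $B$ is 1-supertransitive of index $3+2\sqrt2$. By (a) its principal graph is $\Gamma$. So its box spaces have the same dimensions as those of $\mathcal P$, and it equals $\mathcal P$.

The vectors $u,v,w$ form a basis of $\operatorname{Hom}(\rho,\rho\bar\rho\rho)$. Let $t$ be the trace of $ab$ on the two-dimensional block. By (6) and (7),
$$0=-(\zeta+\bar\zeta)+\delta t+2,$$
so $t=\kappa-1$. Cases 1 and 2 of Lemma 4 give (YB).

By Lemma 5, $\zeta$ determines all inner products of diagrams. The inner product is positive definite, so $\zeta$ determines all linear relations among diagrams. Hence it determines $\mathcal P$.

Finally, suppose $\zeta=\pm1$, so that $\bar\rho=\rho$. As $\rho$ occurs once in $L^2(M)$, it is preserved by the modular conjugation, and so its self-duality is symmetric. We may therefore draw $\rho$ as an unoriented strand and identify both $\mathcal P_{2,\pm}$ with $\operatorname{End}(\rho^2)$.

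Let $I$ be the projection onto $\rho\subset\rho^2$. Both $I\otimes1$ and $1\otimes I$ fix $\operatorname{Hom}(1,\rho^3)$, so we can take $B=C=2I-(1-e)$. Put
$$H=\mathcal F(I)=\tfrac12(\zeta B+\delta e-\delta^{-1}1).$$
Then $H^2\equiv-\frac{\zeta}{2\delta}B$ modulo $\operatorname{span}\{1,e\}$.

As a diagram, $H^2$ is a square of four trivalent vertices. Since $\operatorname{Hom}(1,\rho^3)$ is one-dimensional, $H^2$ is a multiple of the square with one fixed vertex placed symmetrically at all four corners. So $\mathcal F(H^2)=H^2$. This forces $\mathcal F(B)=B$, that is, $\zeta=1$. ∎

**Proof of (c).** Since $\bar\rho$ is $\rho$ or $\rho g$, the planar algebras of $\rho$ and $\bar\rho$ are isomorphic. This gives a shading-reversing $*$-isomorphism $\Phi$ of $\mathcal P$.

Necessarily $\Phi(B)=\pm C$. Applying $\mathcal F$ gives $\Phi(C)=\pm B$ with the same sign. So $\Phi^2$ fixes the generator $B$, and $\Phi^2=\mathrm{id}$. This is symmetric self-duality, which allows the shading to be lifted [LMP2, Theorem A]. ∎

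## 6. Existence

The bimodule $T_2$ of the $A_7$ subfactor is simple, self-conjugate and satisfies $(\star)$. So it realizes $\mathcal S$.

By Proposition 7, it remains to construct one planar algebra with graphs $\mathcal S'$. It and its complex conjugate will then realize the two values $\zeta=\pm i$.

**The graph planar algebra [J3].** Label the corners of $\Gamma$ by $n\in\mathbb Z/4$, and let $n'$ be the leaf at $n$. The Perron–Frobenius weights are $\mu(n)=\delta$ and $\mu(n')=1$.

Let $H_k(s,t)$ be the Hilbert space with orthonormal basis the paths of length $k$ from $s$ to $t$. A $k$-box is a family of operators on the spaces $H_k(s,t)$, where the parity of $s$ is given by the shading. The cup at $s$ is $\sum_{x\sim s}\sqrt{\mu(x)/\mu(s)}\,[s,x,s]$. A planar $*$-subalgebra with one-dimensional 0-box spaces is a subfactor planar algebra.

A function $\beta$ on closed paths of length 4 defines 2-boxes by
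$$[s,y,t]\longmapsto\sum_x\sqrt{\mu(x)\mu(y)}\;\beta(s,x,t,y)\,[s,x,t].$$
By (3), $\mathcal F$ replaces $\beta$ by the function $\beta'$ with $\beta'(x,t,y,s)=\beta(s,x,t,y)$.

**The generator.** Put $c=\sqrt{1-\delta^{-2}}$. Define $\beta$ by the rule $\beta(x,t,y,s)=i\,\beta(s,x,t,y)$ and the following values, one for each rotation orbit:
$$\beta(s,x,s,x)=0,\qquad \beta(n',n,n\pm1,n)=\pm\delta^{-1},$$
$$\beta(n+1,n,n-1,n)=\delta^{-2},\qquad \beta(0,1,2,3)=\beta(0,3,2,1)=c\,\delta^{-1}.$$
Let $B$ and $C$ be the resulting 2-boxes of the two shadings. Then $\mathcal F(B)=-iC$.

Their blocks are as follows. On $H_2(n',n')$ the block is $0$, and there $e=1$. On $H_2(n',n\pm1)$ and $H_2(n\mp1,n')$ it is $\pm1$. On $H_2(n,n+2)$, with middle vertices ordered $n+1,n-1$, and on $H_2(n,n)$, with middle vertices ordered $n',n+1,n-1$, the blocks are respectively
$$\begin{pmatrix}-\delta^{-1}&i^nc\\ i^{-n}c&\delta^{-1}\end{pmatrix},\qquad
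i\begin{pmatrix}0&-\delta^{-1/2}&\delta^{-1/2}\\ \delta^{-1/2}&0&-\delta^{-1}\\ -\delta^{-1/2}&\delta^{-1}&0\end{pmatrix}.$$

The first matrix is a self-adjoint involution. The second is $i$ times the cross product with the unit vector $(\delta^{-1},\delta^{-1/2},\delta^{-1/2})$, which spans the range of $e$. So it is self-adjoint with square $1-e$. Hence $(B,C)$ is a $(-i)$-pair, and $\kappa=1-2\delta^{-1}=\delta^{-2}$.

**Verification of (YB).** On $H_3(s,t)$, the projection $z$ has rank 3 if $s$ and $t$ are adjacent, and rank 0 otherwise. By (6), its range contributes nothing to the traces of $a$, $b$ and $ab$. So we may compute these traces on all of $H_3(s,t)$.

The operator $a$ changes only the second vertex of a path, and $b$ changes only the third. Hence each diagonal entry of $ab$ is the product of the diagonal entries of $a$ and $b$. There are four kinds of endpoints.

- *Endpoints $n$ and $n'$, in either order.* There are three paths, so $z=1$ and there is nothing to check.

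- *From $n'$ to $(n\pm1)'$.* There is one path, and $a=b=\pm1$. Case 1 of Lemma 4 applies.

- *Endpoints $n'$ and $n+2$, in either order.* There are two paths. One of $a,b$ has diagonal $(1,-1)$, and the other has diagonal $(-\delta^{-1},\delta^{-1})$. So $\operatorname{tr}(ab)=-2\delta^{-1}=\kappa-1$, and case 2 applies.

- *From $n$ to $m=n\pm1$.* There are six paths, with the following diagonal entries.

| path | $a$ | $b$ |
|---|---|---|
| $[n,m,n,m]$ | $0$ | $0$ |
| $[n,n',n,m]$ | $0$ | $\pm1$ |
| $[n,m,m',m]$ | $\pm1$ | $0$ |
| $[n,n\mp1,n,m]$ | $0$ | $\mp\delta^{-1}$ |
| $[n,m,n+2,m]$ | $\mp\delta^{-1}$ | $0$ |
| $[n,n\mp1,n+2,m]$ | $\pm\delta^{-1}$ | $\pm\delta^{-1}$ |

In this last case $1-z$ has rank 3, $\operatorname{tr}a=\operatorname{tr}b=\pm1$ and $\operatorname{tr}(ab)=\delta^{-2}=\kappa$. So case 3 applies.

Thus (YB) holds. By Lemma 5, $B$ generates a subfactor planar algebra $\mathcal Q$ of index $3+2\sqrt2$.

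**Identification of $\mathcal Q$.** Suppose $x\in\mathcal Q_{k,+}$ vanishes on all paths starting at a given even leaf. The closed diagram $\operatorname{Tr}(x^*x)$ is a constant function on the even vertices, and it vanishes at that leaf. So $x=0$.

A leaf has one loop of length 2 and three loops of length 4. Hence $\dim\mathcal Q_{1,+}=1$, and $\mathcal Q_{2,+}$ has basis $1,e,B$. So $\mathcal Q$ is 1-supertransitive. By (a), and since $\mathcal F^2(B)=-B$, its principal graphs are $\mathcal S'$.

This proves (b) and completes the proof of the Theorem. ∎
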